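\documentclass{amsart}
\usepackage{amssymb,amsmath}
\usepackage{enumerate}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand\FM{\textup{FM}}
\newcommand\var[1]{\mathcal V_{#1}}
\newcommand\Id[1]{\mathfrak I(#1)}
\newcommand\F{\mathbb F}

\begin{document}
\title[Sublattices of $n$-generated modular lattices]
{Modular lattices not embeddable in $n$-generated modular lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every $n\geq 4$, we construct a finite modular lattice that is $(n+1)$-generated but lies outside the variety generated by \emph{all} $n$-generated modular lattices. It follows that the free modular lattice $\FM(m)$ embeds in $\FM(n)$ only if $m\leq n$, that no finitely generated lattice generates the variety of modular lattices, and that some countable modular lattice has no embedding in a finitely generated modular lattice. So the embedding theorems of Whitman, of Sorkin and Dean, and of Cz\'edli fail for modular lattices, whatever finite number of generators is allowed in place of three.
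\end{abstract}

\maketitle

\section{Introduction and results}
A lattice is \emph{$n$-generated} if it has a generating set with at most $n$ elements. Three theorems show that, as far as sublattices are concerned, three generators are as good as many. Whitman~\cite{whitman} embedded the free lattice on $\aleph_0$ generators in the free lattice on three generators. Sorkin~\cite{sorkin} and Dean~\cite{dean} embedded each countable lattice in a three-generated one; see also Crawley and Dean~\cite{crawleydean}. Cz\'edli~\cite{czedli} showed that the three-generated extension can be chosen finite if the given lattice is finite.

We ask whether these theorems hold for modular lattices. The number three has to be increased, since the free modular lattice $\FM(3)$ is finite. Once this is allowed, earlier results point to a positive answer. The closest of them are due to Hutchinson~\cite{hutchinson}. For the class of lattices embeddable in submodule lattices over a given ring, he proved that each countable member embeds in a five-generated member, and that the free member on $\aleph_0$ generators embeds in the free member on five generators. Moreover, the free modular lattices $\FM(5)$ and $\FM(4)$ are rich enough to have unsolvable word problems, by Freese~\cite{freesefree} and Herrmann~\cite{herrmannfour}, respectively. We are not aware of an earlier result that decides, for any $n\geq4$, whether $\FM(n+1)$ embeds in $\FM(n)$.

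We show that the answer is negative, and that it remains so even if direct products and homomorphic images are permitted. Let $\var n$ denote the variety generated by $\FM(n)$ or, equivalently, by all $n$-generated modular lattices.

\begin{theorem}\label{thmmain}
For every integer $n\geq 4$, there is a finite simple modular lattice $L_n$ of length $8$ such that $L_n$ is $(n+1)$-generated and $L_n\notin\var n$. Furthermore, $L_n$ is a sublattice of $L_{n+1}$.
\end{theorem}

In particular, there is no $n$ such that all finite modular lattices embed in $n$-generated modular lattices, finite or infinite. This settles the modular version of Cz\'edli's theorem. The following corollaries deal with the other two theorems.

\begin{corollary}\label{corolone}
For every positive integer $n$, there is an identity in $n+1$ variables that holds in all $n$-generated modular lattices but not in all modular lattices. Consequently, $\var1\subsetneq\var2\subsetneq\var3\subsetneq\cdots$, and $\FM(m)$ embeds in $\FM(n)$ if and only if $m\leq n$.
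\end{corollary}

This may be compared with the theorems of Freese~\cite{freesefinite} and Herrmann~\cite{herrmannarith} that the variety of modular lattices is generated neither by its finite members nor by its members of finite length. By Corollary~\ref{corolone}, the number of generators cannot be bounded either.

\begin{proof}[Proof of Corollary~\ref{corolone}]
An $(n+1)$-generated lattice outside $\var n$ violates an identity of $\var n$ in $n+1$ variables, so it suffices to find such a modular lattice. For $n\geq 4$, take $L_n$. For $n=1,2,3$, take the two-element chain and the lattices $M_3$ and $M_4$ of length two with three and four atoms, respectively. Here $M_4\notin\var3$ by J\'onsson's lemma, because $\FM(3)$ is a subdirect product of $M_3$ and two-element chains.
\end{proof}

\begin{corollary}\label{coroltwo}
There is a countable modular lattice of length $8$ that belongs to none of the varieties $\var n$. In particular, it is not a sublattice of any finitely generated modular lattice.
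\end{corollary}

\begin{proof}
Take the union of the chain $L_4\subseteq L_5\subseteq\cdots$.
\end{proof}

Every lattice embeds in an equivalence lattice, by Whitman~\cite{whitmanequ}, and hence in a simple lattice. Our lemmas also show that this fact has no modular counterpart.

\begin{proposition}\label{propsimple}
There is a countable modular lattice that is not a sublattice of any simple modular lattice.
\end{proposition}

The lattices $L_n$ contain non-Desarguesian planes. We do not decide the corresponding questions for Arguesian lattices.

\subsection{Outline, prerequisites, and method}
Section~\ref{sectproof} contains the proofs of Theorem~\ref{thmmain} and Proposition~\ref{propsimple}. The lattice $M_n$ needs $n$ generators, but it is an interval of a four-generated projective plane, in which its atoms are produced from outside. We prevent this by attaching one non-Desarguesian plane above $M_n$ and another one below, and by tying the two planes together. In a modular extension, the copy of $M_n$ may span a much larger interval. We show that the subintervals of length two and width at least three of that interval are \emph{isolated}, in a sense that forces each of their atoms to be accounted for by a generator (Lemmas~\ref{lemmagen} and~\ref{lemmalocal}). Lemma~\ref{lemmasep} keeps these generators distinct, and Lemma~\ref{keylemma} carries the argument over to homomorphic preimages.

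We use standard facts on modular lattices and projective geometries, for which we refer to Gr\"atzer~\cite{gratzer}, and one further result, the projectivity of frames, stated as \eqref{eqproj}. Several ingredients are borrowed. Gluing and the use of a non-Desarguesian plane as an obstacle to embeddings come from Hall and Dilworth~\cite{halldilworth}; see also Gr\"atzer, J\'onsson, and Lakser~\cite{gjl}. Lifting frames and reducing them to subintervals is a technique of Huhn~\cite{huhn}, Freese~\cite{freeseplanar,freesefinite}, and Herrmann~\cite{herrmannarith}. The particular plane that we use goes back to Veblen and Wedderburn~\cite{veblenwedderburn}.

\section{Auxiliary statements and the proofs}\label{sectproof}
\subsection{Traces, lines, and planes}
From now on, the lattices in our lemmas are assumed to be modular. We write $x+y$ for the join and $xy$ for the meet. An interval $[s,t]$ is \emph{prime} if $t$ covers $s$, in symbols $s\prec t$. If $wb=a$, then $[a,b]$ \emph{transposes up} to $[w,w+b]$, and $x\mapsto x+w$ is an isomorphism between these intervals.

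For an interval $I=[a,b]$, put $0_I=a$ and $1_I=b$. The \emph{trace} of an arbitrary element $y$ on $I$ is
\[
y^I=(y+a)b=yb+a .
\]
The map $y\mapsto y^I$ is order-preserving, and $(y^I)^J=y^J$ for subintervals $J$ of $I$. We often use that
\begin{equation}\label{eqzass}
\text{if $y\leq y'$, then $[y^I,y'^I]$ is isomorphic to a subinterval of $[y,y']$.}
\end{equation}
Indeed, $[y'a+yb,y'b]$ transposes up both to $[y^I,y'^I]$ and to $[y+y'a,y+y'b]$.

An interval is a \emph{space} if it is isomorphic to the subspace lattice of a finite-dimensional irreducible projective geometry. Its atoms are its \emph{points}. Spaces of length two and three are called \emph{lines} and \emph{planes}. So a line is an interval of length two with at least three atoms, and all subintervals of length two of a space are lines. An interval is \emph{thin} if none of its subintervals is a line. We recall two classical facts.
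\begin{enumerate}[\upshape({G}1)]
\item Suppose that $1_I$ is the join of finitely many atoms of an interval $I$. Call two of these atoms, $s$ and $t$, adjacent if $[0_I,s+t]$ is a line. If the resulting graph is connected, then $I$ is a space.
\item A plane that is a subinterval of a space of length at least four is Desarguesian.
\end{enumerate}

\begin{lemma}\label{lemmaline}
Let $s\prec t$ and $r,r'\geq s$. If $t\leq r+r'$ but $t\nleq r$ and $t\nleq r'$, then $\Lambda=[rr',(r+t)(r'+t)]$ is a line, and $r^\Lambda=r(r'+t)$, $r'^\Lambda=r'(r+t)$, and $rr'+t$ are three distinct points of it.
\end{lemma}

\begin{proof}
We have $r'\prec r'+t$. The join of $r(r'+t)$ with $r'$ is $(r+r')(r'+t)=r'+t$, and its meet with $r'$ is $rr'$. So $r(r'+t)$ covers $rr'$. By symmetry, so does $r'(r+t)$, and clearly so does $rr'+t$. These three elements are distinct, and $1_\Lambda=t+r(r'+t)$ is the join of two of them.
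\end{proof}

We say that an interval $I$ of a lattice $M$ is \emph{upper isolated} if, for all $y,y'\in M$,
\[
y^I=y'^I=0_I\quad\text{implies}\quad (y+y')^I=0_I .
\]
It suffices to check this for $y,y'\geq 0_I$. \emph{Lower isolated} intervals are defined dually, and an interval with both properties is \emph{isolated}.

\begin{lemma}\label{lemmaext}
Let $[a,b]$ be a space, and suppose that $rb=r'b=a\neq(r+r')b$. Then there is an element $c$ such that $rr'+b\prec c\leq r+b$ and $[rr',c]$ is a space. In particular, non-Desarguesian planes are upper isolated.
\end{lemma}

\begin{proof}
Put $w=rr'$, and pick a point $t\leq (r+r')b$ of $[a,b]$. The space $[a,b]$ transposes up to $[w,w+b]$. By Lemma~\ref{lemmaline}, $w+t$ and $r(r'+t)$ span a line with bottom $w$. Since $r(w+b)=w$, we have $r(r'+t)\nleq w+b$. By (G1), we can take $c=b+r(r'+t)$. The last assertion follows from (G2).
\end{proof}

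\subsection{Isolated lines and generators}
In this subsection and the next, we work in a fixed lattice $M$. For a point $x$ of a line $\Lambda$, let
\[
U(\Lambda,x)=\{y\in M: y^\Lambda=x\}.
\]

\begin{lemma}\label{lemmazero}
If $\Lambda=[a,b]$ is an upper isolated line and $y^\Lambda=a$, then $(y+y')^\Lambda=y'^\Lambda$ for all $y'\in M$.
\end{lemma}

\begin{proof}
We may assume that $y,y'\geq a$. The only case to exclude is that $y'b$ is a point $x$ and $b\leq y+y'$. In this case, take a point $x'\neq x$ and put $r=y'(y+x')$. Then $rb=xx'=a$, but $y+r=(y+y')(y+x')\geq x'$. This contradicts upper isolation.
\end{proof}

\begin{lemma}\label{lemmagen}
Let $x$ be a point of an isolated line $\Lambda$, let $U=U(\Lambda,x)$, and let $K$ be the sublattice generated by a subset $G$ of $M$.
\begin{enumerate}[\upshape(i)]
\item If $K\cap U$ is nonempty, then so is $G\cap U$.
\item If there are $y,y'\in K$ with $y^\Lambda,y'^\Lambda\leq x$ and $(y+y')^\Lambda=1_\Lambda$, then $|G\cap U|\geq2$.
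\end{enumerate}
\end{lemma}

\begin{proof}
If $r+r'\in U$, then the traces of $r$ and $r'$ are at most $x$ and not both $0_\Lambda$, so $r\in U$ or $r'\in U$. Together with the dual statement, this shows that $M\setminus U$ is a sublattice, and (i) follows.

In (ii), we have $y\in U$ by Lemma~\ref{lemmazero}. So, by (i), it suffices to refute that $G\cap U$ is a singleton $\{g\}$. Let $J$ be the ideal generated by $g$ and all elements with trace $0_\Lambda$. By Lemma~\ref{lemmazero}, all members of $J$ have trace at most $x$. The set $F=\{r\in M:r^\Lambda\nleq x\}$ is closed upward, and the meet of two of its members lies in $M\setminus U\subseteq J\cup F$. Hence $J\cup F$ is a sublattice. It includes $G$, and so it includes $K$. Therefore $y,y'\in J$, whence $y+y'\in J$, a contradiction.
\end{proof}

\begin{lemma}\label{lemmasep}
Let $I$ be an interval all of whose lines are isolated in $M$. Let $\Lambda\subseteq I$ be a line, and let $p_1,\dots,p_k\in I$ be such that each $p_i^\Lambda$ is a point and $(p_i+p_j)^\Lambda=1_\Lambda$ for $i\neq j$. Then there are lines $\Lambda_1,\dots,\Lambda_k\subseteq I$ such that each $p_i^{\Lambda_i}$ is a point, the sets $U_i=U(\Lambda_i,p_i^{\Lambda_i})$ are pairwise disjoint, and $U_i\subseteq U(\Lambda,p_i^\Lambda)$.
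\end{lemma}

\begin{proof}
We use induction on $k$; the case $k=1$ is trivial. If the points $p_i^\Lambda$ are not all equal, then we group the $p_i$ according to their traces and apply the induction hypothesis to each group.

So let $k\geq2$, $\Lambda=[a,b]$, and $p_i^\Lambda=x$ for all $i$. We reduce this case to the previous one by changing the line. Put $q_i=p_i+a$. Then $q_ib=x$, and $b\leq q_i+q_j$ for $i\neq j$. Consider the sequences $i_1,\dots,i_m$ of indices such that
\[
b\leq q_{i_1}\cdots q_{i_{j-1}}+q_{i_j}\qquad\text{for }2\leq j\leq m .
\]
They have no repetitions, so there is a longest one, and its length $m$ is at least two. We may assume that it is $1,\dots,m$. Put $v=q_1\cdots q_{m-1}$ and $w=vq_m$. Lemma~\ref{lemmaline}, applied to $x\prec b$, $v$, and $q_m$, gives a line $\Lambda'\subseteq I$ with bottom $w$ and distinct points $v^{\Lambda'}$, $q_m^{\Lambda'}$, and $x'=w+b$.

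By the maximality of $m$, we have $b\nleq w+q_i$, that is, $x'\nleq q_i^{\Lambda'}=p_i^{\Lambda'}$ for all $i$. On the other hand, $x'\leq(p_i+p_j)^{\Lambda'}$ for $i\neq j$. By Lemma~\ref{lemmazero}, no $p_i^{\Lambda'}$ equals $w$. So each $p_i^{\Lambda'}$ is a point other than $x'$, and therefore $(p_i+p_j)^{\Lambda'}=1_{\Lambda'}$ for $i\neq j$. Since $v\leq q_1$, we have $p_1^{\Lambda'}=v^{\Lambda'}\neq p_m^{\Lambda'}$. Thus the previous case applies to $\Lambda'$.

It remains to show that if $y^{\Lambda'}$ is a point other than $x'$, then $y^\Lambda=x$. As $b\nleq y+w$ and $x\leq w$, we have $y^\Lambda\leq x$. Let $t$ be a point of $\Lambda'$ different from $x'$ and $y^{\Lambda'}$. Then $t^\Lambda=tx'b=wb=x$, while $y+t\geq 1_{\Lambda'}\geq b$. By Lemma~\ref{lemmazero}, $y^\Lambda\neq a$.
\end{proof}

\subsection{Isolating a line with two planes}
A prime interval $[s,t]$ is \emph{guarded below} an element $c$ if there is a non-Desarguesian plane $[z,u]$ with $zt=s$ and $t\leq u\leq c$. Then $z+t$ is a point of this plane.

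\begin{lemma}\label{lemmalocal}
Let $a\leq p\leq b$ and $p\leq y+a$, and suppose that $[a,p]$ and $[p,b]$ are thin. Let $\Lambda=[a',b']$ be a line in $[a,b]$. Then $[p+a',p+b']$ and $[ypa',ypb']$ are prime intervals. If the first is guarded below $y+b$ and the second is guarded below $p$, then $\Lambda$ is upper isolated.
\end{lemma}

\begin{proof}
By \eqref{eqzass} and thinness, $x=p^\Lambda$ is a point. The interval $[x,b']$ transposes up to $[p+a',p+b']$, and $[pa',pb']$ transposes up to $[a',x]$. Since $p\leq y+a$, the map $t\mapsto yt$ is an isomorphism from $[a,p]$ onto $[ya,yp]$, with inverse $t\mapsto t+a$. This proves the first assertion. Writing $s_0=ypa'$ and $s_1=ypb'$, we also obtain that
\begin{equation}\label{eqthin}
[ya,yp]\text{ is thin}\qquad\text{and}\qquad s_1+a'=x .
\end{equation}
Let $\Pi=[z,u]$ and $\Pi'=[z',u']$ be planes guarding the two prime intervals. Thus
\[
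zb'=x,\quad b'\leq u\leq y+b,\qquad z's_1=s_0,\quad s_1\leq u'\leq p .
\]
Both planes are upper isolated by Lemma~\ref{lemmaext}. Suppose, for a contradiction, that $rb'=r'b'=a'\neq(r+r')b'$. We first move this failure below $u$, then below $y$, and finally into $[ya,yp]$.

\emph{Step 1.} We may assume that $x'\leq r+r'$ for a point $x'\neq x$ of $\Lambda$. Indeed, otherwise $(r+r')b'=x$. Then we take two further points $x'$ and $x''$, and we replace $r'$ by $(r+x')(r'+x'')$. The meet of this element with $b'$ is $x'x''=a'$, and its join with $r$ is $(r+x')(r+r'+x'')=r+x'$.

Now $r+r'+z\geq x'+x=b'$, so $(r+r')^\Pi\neq z$. Since $\Pi$ is upper isolated, we may assume that $r^\Pi\neq z$. Then there is a $v\in\Pi$ with
\[
b'\nleq v\qquad\text{and}\qquad b'\leq r+v .
\]
Namely, if $b'\leq r+z$, then let $v=z$. Otherwise, choose a point $t\leq r^\Pi$ of $\Pi$. It differs from the point $z+b'$, and we let $v$ be a third point below $t+b'$. Note that $vb'=x$. The elements
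\[
r_1=r(v+x')\qquad\text{and}\qquad r_2=v(r+x')
\]
are at most $u$. They satisfy $r_1b'=a'$, $r_2b'=xx'=a'$, and
\[
r_1+r_2=(r+v)(r+x')(v+x')\geq x' .
\]

\emph{Step 2.} By Lemma~\ref{lemmaext}, applied to $r_1$ and $r_2$, there is a plane $\Gamma=[w,c]$ with $wb'=a'$ and $b'\leq c\leq u\leq y+b$. Put $m=y+w$. Then $m\geq p+a'\geq x$ and $(m+b)^\Gamma=c$. By \eqref{eqzass}, $[m^\Gamma,c]$ is isomorphic to a subinterval of $[m,m+b]\cong[mb,b]\subseteq[p,b]$, so it is thin. Hence $m^\Gamma=mc$ has height at least two in $\Gamma$, and it is above the point $w+x$. Consequently, $\Gamma$ has points $t_1,t_2\leq m$, both different from $w+x$, such that $x\leq t_1+t_2$.

The map $t\mapsto yt$ is an isomorphism from $[w,m]$ onto $[yw,y]$. Therefore
\[
yt_1+yt_2=y(t_1+t_2)\geq yx\geq s_1 .
\]
Each $yt_i$ is above $s_0$. Neither is above $s_1$, since otherwise \eqref{eqthin} would give $x\leq t_i$.

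\emph{Step 3.} We have $(ya)^{\Pi'}=z'$ and $(yp)^{\Pi'}=y^{\Pi'}\geq z'+s_1$. By \eqref{eqzass} and \eqref{eqthin}, $y^{\Pi'}$ is exactly the point $z'+s_1$. Since $\Pi'$ is upper isolated, one of $yt_1$ and $yt_2$, say $yt_1$, also has this trace. That is, $yt_1u'+z'=z'+s_1$, and so
\[
s_1\leq y(yt_1u'+z')=yt_1u'+yz' .
\]
The elements $yt_1u'$ and $yz'$ lie in $[s_0,yp]$, and neither is above $s_1$. Now Lemma~\ref{lemmaline} yields a line in $[s_0,yp]$, contradicting \eqref{eqthin}.
\end{proof}

\subsection{A frame in a plane of order nine}
A tuple $(z;x_1,x_2,x_3)$ is a \emph{diamond} if the three pairwise meets of the $x_i$ equal $z$ and their three pairwise joins coincide. A tuple $\Phi=(z;o,e,d_1,d_2,d_3)$ is a \emph{frame} if $(z;o,e,d_1)$ and $(z;d_1,d_2,d_3)$ are diamonds and $o\ell=z$, where $\ell=d_1+d_2$. We say that $\Phi$ \emph{spans} $[z,o+\ell]$. Diamonds and frames are the von Neumann frames of order $2$ and $3$; their components are allowed to be all equal. By Huhn~\cite{huhn} and Freese~\cite{freeseplanar}, see also Herrmann~\cite[Section 3]{herrmannfinite},
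\begin{equation}\label{eqproj}
\parbox{10.3cm}{if $h\colon S\to L$ is a surjective homomorphism of modular lattices, then each diamond of $L$ is the image of a diamond of $S$, and each frame of $L$ is the image of a frame of $S$.}
\end{equation}

The \emph{net} $C(\Phi)$ is the set of complements of $\ell$ in $[z,o+\ell]$. It contains $o$ and $e$. It is closed under the \emph{net operations}
\[
c*_{ij}c'=(c+d_i)(c'+d_j)\qquad(i\neq j),
\]
since the meet of this element with $\ell$ is $d_id_j=z$ and its join with $d_i$ is $c+d_i$. We write $c\sim_i c'$ if $c+d_i=c'+d_i$.

\begin{lemma}\label{lemmaN}
There are a projective plane of order $9$, with subspace lattice $N$, and a frame $\bar\Phi=(0;\bar o,\bar e,\bar d_1,\bar d_2,\bar d_3)$ spanning $N$ such that the following hold.
\begin{enumerate}[\upshape(i)]
\item $C(\bar\Phi)$ is generated by $\bar o$ and $\bar e$ under the net operations. In particular, $\bar\Phi$ generates the lattice $N$.
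\item If a frame $\Phi'$ spans a Desarguesian plane, then every map $C(\bar\Phi)\to C(\Phi')$ preserving $\sim_1$, $\sim_2$, and $\sim_3$ is constant.
\end{enumerate}
\end{lemma}

\begin{proof}
In this proof, sums and products are those of linear algebra, and ``line'' has its geometric meaning. The matrices
$\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$ and
$\left(\begin{smallmatrix}1&1\\1&-1\end{smallmatrix}\right)$
over $\F_3$ anticommute and have square $-1$, so they generate a quaternion group. Let $\Sigma$ consist of its eight members and $0$. Put $A^*=A^{-1}$ for nonzero $A\in\Sigma$, and $0^*=0$. For distinct $A,B\in\Sigma$,
\begin{equation}\label{eqinverse}
(A-B)^{-1}=\begin{cases}A^*-B^*&\text{if $A$ and $B$ are linearly dependent,}\\ B^*-A^*&\text{otherwise.}\end{cases}
\end{equation}
The first case is immediate. In the second, $D=AB^{-1}$ satisfies $D^{-1}=-D$, so $(A-B)(B^*-A^*)=D+D^{-1}-2=1$.

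Let $V=\F_3^2$, with basis $v,w$. Since the differences of distinct members of $\Sigma$ are invertible, the equations $X=c$ and $Y=AX+c$, for $A\in\Sigma$ and $c\in V$, define the lines of an affine plane on $V\times V$. Our plane is its projective closure. Let $\bar d_1=(0,0)$ and $\bar d_2=(0,v)$, and let $\bar d_3$ be the infinite point of the line $\bar\ell$ given by $X=0$.

For each $i$, we label the nine lines through $\bar d_i$ other than $\bar\ell$ bijectively by $V$. The lines $Y=AX$ and $Y=AX+v$ get the label $A^*v$, the line $X=c\neq0$ gets the label $c$, and the line at infinity gets the label $0$. A point off $\bar\ell$ is determined by the labels $m$ and $m'$ of the lines joining it to $\bar d_1$ and $\bar d_2$; denote it by $\langle m,m'\rangle$. By \eqref{eqinverse}, the line joining it to $\bar d_3$ has the label
\[
m\ominus m'=\begin{cases}m-m'&\text{if $m$ and $m'$ are linearly dependent,}\\ m'-m&\text{otherwise.}\end{cases}
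\]
Any two of $m$, $m'$, and $m\ominus m'$ determine the third. Put $\bar o=\langle v,w\rangle$ and $\bar e=\langle v,-w\rangle$. This defines a frame $\bar\Phi$.

(i) Let $E$ be the subset generated by $\bar o$ and $\bar e$, and let $E_i$ be the set of labels of the lines joining $\bar d_i$ to members of $E$. A point belongs to $E$ as soon as two of its three labels lie in the respective sets $E_i$. Hence $|E_1|=|E_2|=|E_3|$. We have $v\in E_1$, $\pm w\in E_2$, and $\pm w-v\in E_3$. The equalities
\[
(v-w)\ominus w=-w-v,\qquad (v+w)\ominus(-w)=w-v,\qquad (v+w)\ominus w=-v
\]
show that $m\in E_1$ and $-m\in E_3$ for all $m\in v+\F_3w$. As $m\ominus(-m)=-m$, these three vectors $-m$ lie in $E_2$. So $|E_3|=|E_2|\geq5$. If some $m\in V$ were outside $E_1$, then the vectors $m\ominus m'$ with $m'\in E_2$ would be at least five distinct vectors outside $E_3$, although $|V|=9$. Hence $E_1=E_2=V$ and $E=C(\bar\Phi)$. The points off a line clearly generate $N$.

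(ii) We can identify $C(\Phi')$ with the set of pairs $(X,Y)$ over a skew field $F$ in such a way that $\sim_1$, $\sim_2$, and $\sim_3$ mean equality of $X$, of $Y$, and of $X-Y$. So the map has the form $\langle m,m'\rangle\mapsto(f_1(m),f_2(m'))$, and there is an $f_3\colon V\to F$ with
\[
f_1(m)-f_2(m')=f_3(m\ominus m').
\]
Subtracting constants, we may assume that all $f_i(0)$ are $0$. The substitutions $m'=0$ and $m'=m$ show that the three functions coincide; call them $f$. Then $m=0$ shows that $f$ is odd, and $m'=-m$ gives $3f=0$. For independent $m$ and $m'$, we obtain $f(m+m')=-f(m)-f(m')$. Using this twice,
\[
f(m)=f\bigl((m+m')+(-m')\bigr)=f(m)+2f(m').
\]
Thus $2f=0$ as well, and $f=0$.
\end{proof}

\subsection{Lifting the planes}
In this subsection, $h\colon S\to L$ is a fixed surjective homomorphism. A \emph{lift} of an element of $L$ is a preimage of it. A \emph{lift} of an interval $[\alpha,\beta]$ is an interval $[a,b]$ of $S$ with $h(a)=\alpha$ and $h(b)=\beta$; taking traces shows that $h$ maps $[a,b]$ onto $[\alpha,\beta]$. A statement about elements of $S$ holds \emph{in all images} if, for every homomorphism $g$ from $S$ into a modular lattice $M$, it holds in $M$ for the $g$-images of these elements. Here $g$ need not be injective or surjective, and intervals are taken in $M$. We omit $g$ from the notation.

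A pair $(o,\ell)$ of elements of a lattice is \emph{exotic} if, for every prime interval $[s,t]\subseteq[o\ell,o]$, there is an interval $[s',t']\subseteq[o\ell,\ell]$ such that $[s+s',t+t']$ is a non-Desarguesian plane. The prime intervals of $[\ell,o+\ell]$ are the intervals $[s+\ell,t+\ell]$, and
\[
[s+s',t+t']=[(s+\ell)(o+s'),(t+\ell)(o+t')].
\]
Since the dual of a non-Desarguesian plane is non-Desarguesian, it follows that
\begin{equation}\label{eqdual}
\text{if $(o,\ell)$ is exotic, then $(\ell,o)$ is exotic in the dual lattice.}
\end{equation}
A pair $(\mu,\lambda)$ of elements of $L$ is \emph{$h$-exotic} if every lift of $[\mu\lambda,\mu+\lambda]$ contains lifts of $\mu$ and $\lambda$ that form an exotic pair in all images.

\begin{lemma}\label{lemmalift}
If $N$ is an interval of $L$, then the pair $(\bar o,\bar\ell)$, where $\bar\ell=\bar d_1+\bar d_2$, is $h$-exotic.
\end{lemma}

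\begin{proof}
By \eqref{eqproj}, a given lift of $N$ contains a frame $\Phi=(z;o,e,d_1,d_2,d_3)$ that is mapped onto $\bar\Phi$. Let $\ell=d_1+d_2$. For each $\nu\in C(\bar\Phi)$, fix a binary term $\tau_\nu$ in the net operations with $\tau_\nu(\bar o,\bar e)=\nu$; for $\bar o$ and $\bar e$, take the two variables. Then $c_\nu=\tau_\nu(o,e)\in C(\Phi)$ is a lift of $\nu$. Let $o^*$ be the meet of $o$ and the finitely many elements
\[
c_\nu(c_\mu+d_i)+\ell,\qquad\text{where }i\in\{1,2,3\}\text{ and }\nu\sim_i\mu .
\]
Then $h(o^*)=\bar o$ and $o^*\ell=z$. We claim that $(o^*,\ell)$ is exotic in all images. So pass to an image, and let $z\leq s\prec t\leq o^*$.

For $x\in[z,o]$, put
\[
x_e=e(x+d_1),\quad x_1=d_1(x+e),\quad x_2=d_2(x_1+d_3),\quad x_3=d_3(x_1+d_2).
\]
These formulas define isomorphisms from $[z,o]$ onto $[z,e]$ and onto the intervals $[z,d_i]$. By modularity, any two of $x,x_e,x_1$ have the join $(x+e)(x+d_1)$, and any two of $x_1,x_2,x_3$ have the join $x'=(x_1+d_2)(x_1+d_3)$. It follows that the meets of $x+x'$ with $o$, $e$, and $d_i$ are $x$, $x_e$, and $x_i$, respectively.

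In particular, $\Phi_t=(z;t,t_e,t_1,t_2,t_3)$ is a frame. Let $\Phi'$ be obtained by joining $s+s'$ to all of its components. The interval $\Pi=[s+s',t+t']$ has length three, because $o,d_1,d_2$ are independent over $z$. The last five components of $\Phi'$ are atoms of $\Pi$. They span $\Pi$ and inherit the join relations of $\Phi_t$. Hence $\Phi'$ is a frame spanning $\Pi$, and $\Pi$ is a plane by (G1).

Let $c^t_\nu\in C(\Phi_t)$ and $c'_\nu\in C(\Phi')$ be the values of $\tau_\nu$ in these two frames. Lattice terms are order-preserving, so $c^t_\nu\leq c_\nu c'_\nu$. From $c^t_\nu+\ell=t+\ell$ we obtain that $c_\nu(t+\ell)=c^t_\nu$ and that $c^t_\nu\nleq s+s'$. Since $c'_\nu$ is a point of $\Pi$, it follows that $c'_\nu=c^t_\nu+s+s'$.

Now let $\nu\sim_i\mu$, and put $c=c_\nu(c_\mu+d_i)$. As $t\leq o^*\leq c+\ell$, we have $c^t_\nu\leq c_\nu(c+\ell)=c$. Therefore
\[
c^t_\nu\leq(c_\mu+d_i)(t+\ell)(t+t')=(c^t_\mu+d_i)(t+t')=c^t_\mu+t_i .
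\]
By symmetry, $c'_\nu\sim_i c'_\mu$ in $C(\Phi')$. So $\nu\mapsto c'_\nu$ preserves the three relations, and it separates $\bar o$ from $\bar e$. By Lemma~\ref{lemmaN}(ii), $\Pi$ is not Desarguesian.
\end{proof}

\begin{lemma}\label{lemmaguard}
Let $(\mu,\lambda)$ be $h$-exotic, and let $z_0\leq o_0\leq u_0$ be lifts of $\mu\lambda$, $\mu$, and $\mu+\lambda$. Then $[z_0,o_0]$ includes a lift $J$ of $[\mu\lambda,\mu]$ such that, in all images, $J$ is thin and all its prime intervals are guarded below $u_0$.
\end{lemma}

\begin{proof}
Take lifts $o,\ell\in[z_0,u_0]$ of $\mu,\lambda$ that form an exotic pair in all images. Put $z=o\ell$ and $J=[zo_0,oo_0]$. This lift transposes up to a subinterval of $[z,o]$. Pass to an image.

If $[s,t]\subseteq J$ is prime, then so is $[s+z,t+z]$. Hence there is a non-Desarguesian plane $[s+s',t+t']$ with $z\leq s'\leq t'\leq\ell$. Since $(s+s')t=(s+s')ot=(s+z)t=s$, this plane guards $[s,t]$ below $u_0$.

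Suppose that $[z,o]$ includes a line with bottom $s$ and distinct points $t,r,r'$. Take a non-Desarguesian plane $\Pi=[s+s',t+t']$ with $z\leq s'\leq t'\leq\ell$. From $o(t+t')=t$ we get $r^\Pi=r'^\Pi=0_\Pi$, whereas $(r+r')^\Pi\geq t+s'>0_\Pi$. This contradicts Lemma~\ref{lemmaext}. So $[z,o]$ and $J$ are thin.
\end{proof}

The following lemma combines the results of the last three subsections.

\begin{lemma}\label{keylemma}
Let $[\alpha,\beta]$ be a line of $L$, and let the trace of $\eta\in L$ on it be a point $\pi$. Suppose that the pairs $(\beta,\eta+\pi)$ and $(\eta\pi,\alpha)$ are $h$-exotic. Then every lift of $[\alpha,\beta]$ includes a lift $I$ of $[\alpha,\beta]$ such that, in all images, all lines in $I$ are isolated.
\end{lemma}

\begin{proof}
By \eqref{eqdual}, the hypothesis is self-dual. So it suffices to make all lines upper isolated, since the dual argument can then be applied inside the resulting lift.

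Fix a lift $y$ of $\eta$ and a point $\pi'\neq\pi$ of $[\alpha,\beta]$. Call a pair $(p,q)$ \emph{admissible} if $p$ and $q$ are lifts of $\pi$ and $\pi'$ in the given lift $[a_0,b_0]$, and $p\leq y+pq$. To get such a pair, take any lifts $p,q\in[a_0,b_0]$ and replace $p$ by $p(y+a_0)$.

We describe how to \emph{refine} an admissible pair $(p,q)$. Put $a=pq$ and $b=p+q$. The maps $x\mapsto yx$ from $[a,p]$ to $[ya,yp]$ and $x\mapsto p+x$ from $[a,q]$ to $[p,b]$ are isomorphisms, in $S$ and in all images. Apply Lemma~\ref{lemmaguard} to $(\eta\pi,\alpha)$ with the lifts $ya\leq yp\leq p$, and to $(\beta,\eta+\pi)$ with the lifts $p\leq b\leq y+b$. Pulling the results back along the two isomorphisms, we obtain lifts $[s,t]\subseteq[a,p]$ of $[\alpha,\pi]$ and $[s',t']\subseteq[a,q]$ of $[\alpha,\pi']$. In all images, these two intervals are thin, and
\begin{equation}\label{eqguards}
\parbox{9.8cm}{the prime intervals of $[ys,yt]$ are guarded below $p$, and those of $[p+s',p+t']$ are guarded below $y+b$.}
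\end{equation}
The refined pair is $(t+s',s+t')$. Its meet is $s+s'$, its join is $t+t'$, and it is admissible. Moreover, $[s+s',t+s']\cong[s,t]$ and $[t+s',t+t']\cong[s',t']$ are thin in all images.

Thus, after one refinement, we may assume that $[a,p]$ and $[p,b]$ are thin in all images. Refine once more, and let $I=[s+s',t+t']$. If $[a',b']$ is a line in $I$ in some image, then
\[
s\leq pa'\leq pb'\leq t\qquad\text{and}\qquad p+s'\leq p+a'\leq p+b'\leq p+t' .
\]
By \eqref{eqguards} and Lemma~\ref{lemmalocal}, this line is upper isolated.
\end{proof}

\subsection{The lattices $L_n$}
For a finite modular lattice $W$ and a sublattice $R$ of $W^2$, let
\[
W[R]=\bigcup\bigl\{[q,1]\times[0,r]:(q,r)\in R\bigr\}.
\]
This is a sublattice of $W^2$, so it is modular. For each $i\geq1$, we define a lattice $G_i=W[R]$ from a lattice $W$ with an atom $o$ and a complementary coatom $\ell$.
\begin{itemize}
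\item For $i=1$, let $W=N$, $o=\bar o$, $\ell=\bar\ell$, and
\[
R=\{(0,0),\ (\bar o,\bar\ell),\ (\bar e+\bar d_2,\bar e),\ (1,1)\}.
\]
This is a sublattice, as its two middle elements are complementary.
\item For $i\in\{2,3,4\}$, let $W$ be the Boolean lattice with two atoms $o$ and $\ell$, and let $R=\{(0,0),(o,\ell),(1,1)\}$.
\item For $i\geq5$, let $W=\{0,1\}$, $o=1$, $\ell=0$, and $R=\{(0,0),(1,1)\}$. So $G_i$ is a three-element chain.
\end{itemize}
In $G_i$, put
\[
\alpha=(\ell,0),\qquad \pi_i=(1,0),\qquad\beta=(1,o),\qquad\eta_i=(o,\ell).
\]
In $G_1$, also put $\eta'_1=(\bar e+\bar d_2,\bar e)$. If $(q,r)\in G_i$, then $q\leq\ell$ forces $r=0$, and $r\geq o$ forces $q=1$. Hence $[\alpha,\beta]$ is the chain $\alpha\prec\pi_i\prec\beta$, and
\begin{equation}\label{eqthree}
\text{each $x\in G_i$ satisfies $x\leq\alpha$, or $x\geq\beta$, or $x\beta+\alpha=\pi_i$.}
\end{equation}

Take two further copies $B$ and $T$ of $N$. Denote the top of $B$ by $\alpha$ and the bottom of $T$ by $\beta$. In $T$, choose atoms $u_2,u_3,u_4$ with join $1_T$ and a coatom $u_1$ above none of them, and put $u_i=\beta$ for $i\geq5$. Dually, choose coatoms $v_2,v_3,v_4$ of $B$ with meet $0_B$ and an atom $v_1$ below none of them, and put $v_i=\alpha$ for $i\geq5$. Then
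\begin{equation}\label{eqdisj}
u_iu_j=\beta\quad\text{and}\quad v_i+v_j=\alpha\qquad\text{for }i\neq j .
\end{equation}
Identify the principal ideal of $\alpha$ in $G_i$ with the filter $[v_i,\alpha]$ of $B$, and the principal filter of $\beta$ in $G_i$ with the ideal $[\beta,u_i]$ of $T$. For $i\geq2$, these are chains with the same number of elements. For $i=1$, they are lines with ten points, so their points can be matched arbitrarily. We match them so that
\begin{equation}\label{eqmatch}
\begin{aligned}
\{v_1+v_iv_j:2\leq i<j\leq4\}&=\{(\bar d_k,0):1\leq k\leq3\},\\
\{u_1(u_i+u_j):2\leq i<j\leq4\}&=\{(1,\bar o+\bar d_k):1\leq k\leq3\};
\end{aligned}
\end{equation}
each of these four sets consists of three distinct points.

In this way, $H_i=B\cup G_i\cup T$ arises by two Hall--Dilworth gluings. So it is a modular lattice of length $8$, in which $B$ is an ideal and $T$ is a filter. We take the sets $X_i=H_i\setminus(B\cup T)$ to be pairwise disjoint, and we define
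\[
L_n=H_1\cup\dots\cup H_n\qquad(n\geq4),
\]
ordered by the union of the orders of the $H_i$. The interval $[\alpha,\beta]$ of $L_n$ is a line with points $\pi_1,\dots,\pi_n$. The intervals $[v_1,\pi_1]=N\times\{0\}$ and $[\pi_1,u_1]=\{1\}\times N$ are copies of $N$.

\begin{lemma}\label{lemmaLn}
The ordered set $L_n$ is a simple modular lattice of length $8$, and it is a sublattice of $L_{n+1}$. It is generated by $\eta'_1,\eta_1,\dots,\eta_n$.
\end{lemma}

\begin{proof}
The elements above a member of $X_i$ lie in $X_i\cup T$, and those below it lie in $X_i\cup B$. It follows that the union of the orders is transitive and that the joins and meets of each $H_i$ remain joins and meets in $L_n$. If $x\in X_i$ and $x'\in X_j$ with $i\neq j$, then their common upper bounds lie in $T$ and their common lower bounds lie in $B$. So
\[
x+x'=(x+\beta)+(x'+\beta)\qquad\text{and}\qquad xx'=(x\alpha)(x'\alpha).
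\]
Thus $L_n$ is a lattice of length $8$ and a sublattice of $L_{n+1}$.

The height functions of the $H_i$ agree on $B\cup T$. So they define a strictly increasing function $\rho$ on $L_n$, with $\rho(\alpha)=3$ and $\rho(\beta)=5$. To prove modularity, it suffices to verify that $\rho(x)+\rho(x')=\rho(x+x')+\rho(xx')$, and only the case $x\in X_i$, $x'\in X_j$, $i\neq j$ needs attention. By \eqref{eqthree}, $x\alpha\prec x\beta$, whence
\[
\rho(x)=\rho(x+\beta)+\rho(x\beta)-5=\rho(x+\beta)+\rho(x\alpha)-4 .
\]
The same holds for $x'$. By \eqref{eqdisj}, $(x+\beta)(x'+\beta)=\beta$ and $x\alpha+x'\alpha=\alpha$. Computing in $T$ and in $B$, we obtain the required equality:
\[
\rho(x)+\rho(x')=\bigl(\rho(x+x')+5\bigr)+\bigl(\rho(xx')+3\bigr)-8 .
\]

Consecutive members of the sequence $B$, $[v_1,\pi_1]$, $[\alpha,\beta]$, $[\pi_1,u_1]$, $T$ of spaces share a prime interval. So all prime intervals of a maximal chain through $\alpha$ and $\beta$ are projective to each other, and $L_n$ is simple.

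Let $K$ be the sublattice generated by $\eta'_1,\eta_1,\dots,\eta_n$. The meet of the three elements $\eta_i+\eta_j=u_i+u_j$, where $2\leq i<j\leq4$, is $\beta$. So $\beta\in K$ and, dually, $\alpha\in K$. Hence $K$ contains $u_i=\eta_i+\beta$, $v_i=\eta_i\alpha$, and $\pi_i=\eta_i\beta+\alpha$, as well as $\eta_i\pi_i$ and $\eta_i+\pi_i$. This gives $G_i\subseteq K$ for $2\leq i\leq n$. In $G_1$, the sublattice $K$ contains the six elements in \eqref{eqmatch} and
\begin{gather*}
\eta_1\pi_1=(\bar o,0),\qquad \eta'_1\pi_1=(\bar e+\bar d_2,0),\\
\beta=(1,\bar o),\qquad \eta_1+\pi_1=(1,\bar\ell),\qquad\eta'_1+\pi_1=(1,\bar e).
\end{gather*}
Since $\bar e=(\bar e+\bar d_2)(\bar o+\bar d_1)$ and $\bar d_k=\bar\ell(\bar o+\bar d_k)$, it contains the frame $\bar\Phi$ of both $N\times\{0\}$ and $\{1\}\times N$. By Lemma~\ref{lemmaN}(i), it includes these two planes. Every other element $(q,r)$ of $G_1$ equals $(\eta+(q,0))(1,r)$ for some $\eta\in\{\eta_1,\eta'_1\}$. So $G_1\subseteq K$. Finally, $T$ is generated by $u_2,u_3,u_4$ and the atoms below $u_1$, and dually for $B$. Hence $K=L_n$.
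\end{proof}

\subsection{The rest of the proofs}
We regard a modular lattice $K$ as a sublattice of its ideal lattice $\Id K$, which is also modular. If $z<x$ in $K$, then the interval $[z,x]$ of $\Id K$ includes a prime interval: by Zorn's lemma, it has a member that is maximal among those not containing $x$.

\begin{proof}[Proof of Theorem~\ref{thmmain}]
In view of Lemma~\ref{lemmaLn}, only $L_n\notin\var n$ remains to be shown. Suppose the contrary, and let $K=\FM(n)$. Then there are a sublattice $S$ of a direct power of $K$ and a surjective homomorphism $h\colon S\to L_n$.

The pairs $(\beta,\eta_1+\pi_1)$ and $(\eta_1\pi_1,\alpha)$ are the copies of $(\bar o,\bar\ell)$ in the intervals $\{1\}\times N$ and $N\times\{0\}$. By Lemma~\ref{lemmalift}, they are $h$-exotic. Choose lifts $y$ and $y'$ of $\eta_1$ and $\eta'_1$. Since $\beta\leq\eta_1+\eta'_1$, the line $[\alpha,\beta]$ has a lift below $y+y'$. Lemma~\ref{keylemma} now gives a lift $I$ of $[\alpha,\beta]$ such that $1_I\leq y+y'$ and, in all images, all lines in $I$ are isolated.

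The element $p_1=y^I+y'^I$ is a lift of $\pi_1$. Choose lifts $p_2,\dots,p_n\in I$ of $\pi_2,\dots,\pi_n$, and put
\[
a=\sum_{i<j}p_ip_j\qquad\text{and}\qquad b=a+\prod_{i<j}(p_i+p_j).
\]
Then $[a,b]\subseteq I$ is a lift of $[\alpha,\beta]$. By \eqref{eqproj}, it contains a diamond $(z;x_1,x_2,x_3)$ with $z\neq x_1$. Some coordinate projection $g\colon S\to K$ separates $z$ from $x_1$. We pass to the image under $g$ and work in $M=\Id K$ from now on. Note that $y,y',p_1,\dots,p_n$ now lie in $K$.

Take a prime interval $[s,t]\subseteq[z,x_1]$. Lemma~\ref{lemmaline}, applied to $s+x_2$ and $s+x_3$, gives a line $\Lambda\subseteq[a,b]$. This line is isolated, and the choice of $a$ and $b$ ensures that
\[
(p_ip_j)^\Lambda=0_\Lambda\quad\text{and}\quad(p_i+p_j)^\Lambda=1_\Lambda\qquad\text{for }i\neq j .
\]
If $p_i^\Lambda=0_\Lambda$ for some $i$, then $p_j^\Lambda=1_\Lambda$ for all $j\neq i$ by Lemma~\ref{lemmazero}. By lower isolation, the meet of two such $p_j$ has trace $1_\Lambda$, which is false. Dually, $p_i^\Lambda\neq1_\Lambda$. Hence each $p_i^\Lambda$ is a point.

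Lemma~\ref{lemmasep} yields lines $\Lambda_1,\dots,\Lambda_n\subseteq I$ and pairwise disjoint sets $U_i=U(\Lambda_i,p_i^{\Lambda_i})$. As $p_i\in K\cap U_i$, Lemma~\ref{lemmagen}(i) shows that each $U_i$ contains one of the $n$ free generators of $K$. The traces of $y$ and $y'$ on $\Lambda_1$ are at most $p_1^{\Lambda_1}$, while the trace of $y+y'$ is $1_{\Lambda_1}$. So, by Lemma~\ref{lemmagen}(ii), $U_1$ contains two of the generators. We have found $n+1$ distinct free generators of $\FM(n)$, a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{propsimple}]
Let $W$ be the lattice consisting of an $\aleph_0$-dimensional vector space over $\F_2$ and its finite-dimensional subspaces. Suppose that a simple modular lattice $K$ includes the countable lattice $N\times W$. Then $K$ includes copies of $N$ and of $W$. By Lemmas~\ref{lemmalift} and~\ref{lemmaguard}, applied to the identity map of $N$, the interval $[0_N,\bar o]$ of $\Id K$ is thin.

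Since $K$ is simple and modular, it has a chain $0_W=c_0\leq\dots\leq c_m=1_W$ such that each $[c_{i-1},c_i]$ is projective to a subinterval of $[0_N,\bar o]$. The same transpositions can be carried out in $\Id K$, so each $[c_{i-1},c_i]$ is thin there.

Take independent atoms $x_0,\dots,x_m$ of $W$ and, for $i\geq1$, a third atom $x'_i$ below $x_0+x_i$. In $\Id K$, choose a prime interval $[s_0,t_0]\subseteq[0_W,x_0]$, and put $s_i=x_i(s_0+x'_i)$ and $t_i=x_i(t_0+x'_i)$ for $i\geq1$. The interval $\Pi=[\sum s_i,\sum t_i]$ has length $m+1$ and is spanned by its atoms $t_i+0_\Pi$. As in the proof of Lemma~\ref{lemmalift}, $x'_i(t_0+x_i)+0_\Pi$ is a third atom below $t_0+t_i+0_\Pi$. By (G1), $\Pi$ is a space. The traces $c_i^\Pi$ lead from $0_\Pi$ to $1_\Pi$ in $m$ steps, so one of the intervals $[c_{i-1}^\Pi,c_i^\Pi]$ includes a line. This contradicts \eqref{eqzass}.
\end{proof}

\end{document}
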